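\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\PP{\mathbb P}
\newcommand\LL{\mathbb L}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\D{\mathbb D}
\newcommand\Gm{\mathbb G_m}
\newcommand\cO{\mathcal O}
\newcommand\cA{\mathcal A}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\fC{\mathfrak C}
\newcommand\udot{^{\bullet}}
\newcommand\To{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand\themain{\Alph{main}}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\title{The degree of the K-theoretic Fulton class}
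\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Summary}
Let $M$ be a complex quasi-projective scheme, cut out of a smooth $d$-dimensional variety $A$ by an ideal sheaf $I$. Thomas \cite{Th} introduced its K-theoretic Fulton class
\begin{equation}\label{def}
\Lambda_M\ =\ \Lambda\udot\big(t\,\Omega_A|_M\big)\cdot\sum_{n\ge0}\big[I^n/I^{n+1}\big]\,t^n\ \in\ K_0(M)[\![t]\!]
\end{equation}
and used it to compute virtual structure sheaves. Here $K_0$ is the Grothendieck group of coherent sheaves and $\Lambda\udot(tE):=\sum_i(-t)^i\Lambda^iE$. According to \cite[Theorem 2.3]{Th}, the class does not depend on $A$ and is a polynomial of degree at most $d$. The remark following that theorem asks whether $d$ can be lowered to $\max_x\dim T_xM$.

The first two assertions are true, but the degree bound is not. The classical ideal $I=(x^4,x^3y,xy^3,y^4)\subset\C[x,y]$ has colength $11$, and $I^n=(x,y)^{4n}$ for $n\ge2$. So $d=2$, while
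$$
\Lambda_M\ =\ (1-t)^2\big(11+25t+42t^2+58t^3+\cdots\big)\ =\ 11+3t+3t^2-t^3.
$$
The proof in \cite{Th} uses a section of a rank $d$ bundle on the normal cone whose zero \emph{scheme} is $M$. There is no such section if $I/I^2$ needs more than $d$ generators. One can only arrange for the zero \emph{set} to be $M$, which is enough for polynomiality.

We extend the class and its polynomiality to spaces with no smooth embedding, and prove a sharp degree bound which depends only on the \'etale local structure of $M$. Given a closed point $x$, embed an \'etale neighbourhood in a smooth scheme of dimension $\dim T_xM:=\dim\Omega_M|_x$. Put $G=\bigoplus I^n/I^{n+1}$ and
$$
a_x\ :=\ \max\big\{n\ :\ H^i_{G_+}(G_x)_n\ne0\text{ for some }i\big\}.
$$
We will see that this integer is independent of the choices.

\begin{main}\label{A}
Every nonempty separated algebraic space $M$ of finite type over a field carries a canonical polynomial $\Lambda_M\in K_0(M)[t]$, equal to \eqref{def} whenever $M$ embeds in a smooth variety. It satisfies
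$$
\deg\Lambda_M\ \le\ \delta(M)\ :=\ \max_x\,\big(\dim T_xM+a_x\big).
$$
Suppose that the normal cones of the local embeddings of $M$ are Cohen--Macaulay. Then $a_x=0$ at smooth points and $a_x<0$ at all others, so
$$
\deg\Lambda_M\ \le\ \max_x\,\dim T_xM.
$$
If in addition $M$ is projective then $\deg\Lambda_M=\delta(M)$.
\end{main}

For instance, local complete intersections have Cohen--Macaulay normal cones and $\delta(M)=\dim M$. We deduce Theorem \ref{A} from Theorem \ref{dual}, which says that in graded K-theory the intrinsic normal cone obeys Grothendieck duality as if it were proper over $M$.

So Thomas's question has a positive answer when the \emph{cone} is Cohen--Macaulay. The usual hypotheses on $M$ itself do not suffice.

\begin{main}\label{B}
Work over $\C$.
\begin{enumerate}
\item For all $e,m\ge2$ there is a Cohen--Macaulay subscheme $M\subset\PP^e$ of codimension two with
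$$
\deg\Lambda_M\ =\ \delta(M)\ =\ (e-1)m.
$$
It is integral if $e\ge3$ and normal if $e\ge4$.
\item The difference $\deg\Lambda_M-N$ is unbounded on projective varieties $M\subset\PP^N$ with Gorenstein terminal singularities.
\end{enumerate}
\end{main}

The three thresholds in (1) are optimal, because subschemes of smooth curves, subvarieties of smooth surfaces and normal subvarieties of smooth threefolds are local complete intersections.

Finally we find how fast the degree can grow. Let $\Delta(N,k)$ be the supremum of $\deg\Lambda_M$ over all subschemes $M\subset\PP^N_\C$ defined by equations of degree $\le k$. The bound stated in \cite{Th} would give $\Delta(N,k)=N$. In fact it is doubly exponential in $N$, already for quadrics.

\begin{main}\label{C}
There are absolute constants $c>0$ and $N_0$ such that
$$
k^{2^{cN}}\ \le\ \Delta(N,k)\ \le\ N+k^{(N+1)2^{N+1}}
$$
for all $k\ge2$ and $N\ge N_0$. The upper bound holds for every $N$. The lower bound is achieved by schemes supported at one point.
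\end{main}

\noindent We do not determine the best value of $c$.\medskip

\noindent\textbf{Earlier work.} The idea that polynomiality comes from the vanishing of an Euler class on the projectivised cone is Thomas's. For $M$ Artinian, $\Lambda_M$ is the $h$-polynomial of $G$. In that case the bound $\deg\Lambda_M\le\delta(M)$ follows from the Grothendieck--Serre formula, examples like the one above are familiar to commutative algebraists, and upper bounds on the regularity of $G$ are known; see for instance \cite{DH}. The inequality $a_x<0$ is due to Lipman \cite{Li}. The other borrowed ideas are credited where they are used.

\section{The class without an embedding}\label{construct}
In this section and the next, all spaces are separated and of finite type over a fixed field. Let $\fC\to M$ be the intrinsic normal cone of Behrend and Fantechi \cite[Section 3]{BF}. It is a cone stack of pure dimension zero. Over an \'etale chart $U\to M$ embedded in a smooth scheme $A$ it is $\big[C_UA\big/T_A|_U\big]$.

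Given $f\colon Y\to M$, write $\pi\colon\fC_Y\to Y$ for the base change $\fC\times_MY$ and $\bar f\colon\fC_Y\to\fC$ for the induced map. A \emph{presentation} is an isomorphism of cone stacks
\begin{equation}\label{pres}
\fC_Y\ \cong\ [C/V],
\end{equation}
where $V$ is a vector bundle on $Y$ and $C=\Spec G$ is a $V$-cone. We always denote the rank of $V$ by $r$. Presentations exist \'etale locally on $Y$.

\begin{lem}\label{global}
If $Y$ is a connected quasi-projective scheme then $\fC_Y$ has a presentation.
\end{lem}

\begin{proof}
By construction $\fC$ is a closed subcone stack of $h^1/h^0(\LL_M^\vee)$, whose pullback to $Y$ is $h^1/h^0\big((Lf^*\LL_M)^\vee\big)$. Since $Y$ is quasi-projective, we can represent $Lf^*\LL_M$ by a complex of vector bundles $\cdots\to E^{-1}\to E^0$. By \cite[Section 2]{BF} the pullback is then $[C'/V]$, where
$$
V=(E^0)^*,\qquad C'=\Spec\Sym\coker\big(E^{-2}\to E^{-1}\big).
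$$
Take $C\subset C'$ to be the preimage of $\fC_Y$.
\end{proof}

Call a sheaf on $\fC_Y$ \emph{graded} if it is equivariant for the scaling action of $\Gm$. Linear functions on $C$ and $V$ have weight $1$. For a graded coherent sheaf $F$ we set
$$
\chi(F)\ :=\ \sum_{n,i}(-1)^i\big[(R^i\pi_*F)_n\big]\,t^n.
$$
In a presentation, $F|_C$ is a finitely generated graded $G$-module $\bigoplus_nF_n$.

\begin{lem}\label{chi}
Each $(R\pi_*F)_n$ is a bounded complex with coherent cohomology, and is zero for $n\ll0$. Thus $\chi(F)\in K_0(Y)(\!(t)\!)$. Given a presentation,
$$
\chi(F)\ =\ \Lambda\udot(tV^*)\cdot\sum_n[F_n]\,t^n.
$$
If $F_n=0$ for $n<b$, then $(R\pi_*F)_n\to F_n$ is an isomorphism for $n\le b$.
\end{lem}

\begin{proof}
The first claim can be checked on a finite \'etale covering family, so assume \eqref{pres}. The nerve of $C\to[C/V]$ consists of the spaces $V\times_Y\cdots\times_YV\times_YC$, which are affine over $Y$. Hence $R\pi_*F$ is computed by the normalised \v Cech complex, whose $j$th term is
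$$
\Big(\bigoplus\nolimits_nF_n\Big)\otimes\big(\Sym^{>0}V^*\big)^{\otimes j}.
$$
This term has coherent graded pieces and lives in weights $\ge b+j$. That gives the first and last claims. The formula follows from
\[
\sum_{j\ge0}(-1)^j\big(\Sym\udot(tV^*)-1\big)^j\ =\ \frac1{\Sym\udot(tV^*)}\ =\ \Lambda\udot(tV^*).\qedhere
\]
\end{proof}

So $\chi$ is a homomorphism on the Grothendieck group of graded coherent sheaves. In particular it is defined on bounded complexes. We put
$$
\Lambda_M\ :=\ \chi(\cO_\fC)\ \in\ K_0(M)[\![t]\!].
$$
If $M\subset A$ then $\fC=\big[C_MA\big/T_A|_M\big]$, and Lemma \ref{chi} gives back \eqref{def}.

\section{Duality}\label{duality}
We write $\omega_X$ for the dualising complex of $X$ over the ground field, and $\D_X=R\mathcal Hom(\,\cdot\,,\omega_X)$. On a stack of finite type with affine diagonal, the dualising complexes of the smooth charts, twisted by the inverses of the relative ones, glue to a dualising complex \cite[Proposition 2.18 and its proof]{AB}. Applying this to $[\fC_Y/\Gm]$ and shifting by one gives a graded dualising complex on $\fC_Y$. Denote its duality functor by $\D$. The relative cotangent bundle of $C\to[C/V]$ is $tV^*$, so
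\begin{equation}\label{chart}
(\D F)|_C\ \cong\ \D_C(F|_C)\otimes t^{-r}\det V\,[-r].
\end{equation}
If $f\colon Y\to M$ is a proper map from a scheme then, in K-theory,
\begin{equation}\label{push}
\chi\circ\bar f_*=f_*\circ\chi,\qquad \D\circ\bar f_*=\bar f_*\circ\D,\qquad \D_M\circ f_*=f_*\circ\D_Y.
\end{equation}
The first identity is $R\pi_*R\bar f_*=Rf_*R\pi_*$, read one weight at a time. For the others, apply Grothendieck duality over each smooth chart of the target. It is compatible with smooth base change, so the resulting isomorphisms of cohomology sheaves descend.

Extend $\D_Y$ to doubly infinite series by $\D_Y\big(\sum\alpha_nt^n\big)=\sum\D_Y(\alpha_n)t^{-n}$. We will only multiply such series by Laurent polynomials.

\begin{thm}\label{dual}
Every graded coherent sheaf $F$ on $\fC$ satisfies
$$
\chi(\D F)\ =\ \D_M\,\chi(F).
$$
In particular $\chi(F)$ is a Laurent polynomial.
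\end{thm}

The second statement follows from the first, because the powers of $t$ are bounded below on the left and bounded above on the right. The theorem holds because $\fC$ has dimension zero, which we exploit through the following standard fact.

\begin{lem}\label{euler}
Let $E$ be a rank $r$ bundle on a scheme $P$, and let $H$ be a coherent sheaf whose support has dimension $<r$. Then $\sum_i(-1)^i[\Lambda^iE\otimes H]=0$ in $K_0(P)$.
\end{lem}

\begin{proof}
Every subvariety of $P$ has a projective birational modification $g\colon Z\to P$ on which $g^*E$ has a full flag: take the closure of a rational section of the flag bundle. By d\'evissage, $[H]$ is an integer combination of such classes $g_*[\cO_Z]$ with $\dim Z<r$. On $Z$ the class $\sum(-1)^i\Lambda^ig^*E$ is a product of $r$ factors $1-L$, with $L$ a line bundle. Each factor lowers the filtration of $K_0(Z)$ by dimension of support, since $L$ is generically trivial on every subvariety. So the product kills $[\cO_Z]$, and we conclude by the projection formula.
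\end{proof}

Let $C=\Spec G$ be a cone over a quasi-projective scheme $Y$, with projectivisation $q\colon\PP(C)\to Y$. Write $R\Gamma_+$ for local cohomology with supports in $G_+$. For a finitely generated graded $G$-module $F$ there are exact triangles
\begin{equation}\label{serre}
R\Gamma_+(F)_n\To F_n\To Rq_*\widetilde F(n).
\end{equation}
So $R\Gamma_+(F)_n$ is a bounded coherent complex on $Y$, which is zero for $n\gg0$. We also have graded local duality,\footnote{Embed $C$ in a vector bundle $W$ of rank $w$. By duality for this embedding we may assume $C=W$. From $R\Gamma_+(\Sym W^*)=\Sym W\otimes\det W[-w]$ we get $R\Gamma_+(\omega_W)_0=\omega_Y$, and so a map from the right side of \eqref{local} to the left. It is an isomorphism for free modules, and hence for all $F$ by taking free resolutions locally on $Y$.}
\begin{equation}\label{local}
\D_Y\big(R\Gamma_+(F)_n\big)\ \cong\ (\D_CF)_{-n}.
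\end{equation}

\begin{prop}\label{key}
Let $Y$ be quasi-projective with a presentation \eqref{pres}. Let $F$ be a graded coherent sheaf on $\fC_Y$ such that $F|_C$ has support of dimension $\le r$. Then
\begin{equation}\label{compact}
\chi(F)\ =\ \Lambda\udot(tV^*)\cdot\sum_n\big[R\Gamma_+(F|_C)_n\big]\,t^n,
\end{equation}
and $\chi(\D F)=\D_Y\,\chi(F)$.
\end{prop}

\begin{proof}
By Lemma \ref{chi} and \eqref{serre}, the coefficients of $t^p$ on the two sides of \eqref{compact} differ by
$$
q_*\sum_i(-1)^i\Big[\Lambda^i\big(q^*V^*(-1)\big)\otimes\widetilde F(p)\Big].
$$
The sheaf $\widetilde F$ on $\PP(C)$ has support of dimension $<r$, so this vanishes by Lemma \ref{euler}. Next, $\Lambda\udot(tV^*)\cdot(-t)^{-r}\det V=\Lambda\udot(t^{-1}V)$. Therefore Lemma \ref{chi}, \eqref{chart} and \eqref{local} give
$$
\chi(\D F)\ =\ \Lambda\udot(t^{-1}V)\cdot\sum_n\D_Y\big[R\Gamma_+(F|_C)_n\big]\,t^{-n},
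$$
which is the dual of \eqref{compact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
Both sides are additive in $F$. We use Noetherian induction on a closed subspace $Z\subset M$ over which $F$ is supported. After filtering $F$ we may assume that $Z$ is integral and that $F$ is a sheaf on $\fC_Z$. Chow's lemma \cite[IV.3.1]{Kn} gives an integral quasi-projective scheme $Y$ and a proper map $f\colon Y\to Z$ which is an isomorphism over a dense open $U\subset Z$. By Lemma \ref{global} there is a presentation $\fC_Y=[C/V]$.

Let $F'$ be the quotient of $\bar f^*F$ by its subsheaf of sections supported over $Y\setminus U$. The stack $\fC_U$ is locally closed in $\fC$, so it has dimension $\le0$. Hence $\dim C|_U\le r$. The support of $F'|_C$ lies in the closure of $C|_U$, so Proposition \ref{key} applies to $F'$. By \eqref{push} the theorem holds for the class $\bar f_*[F']$.

Finally, $F\to R\bar f_*F'$ is an isomorphism over $U$. So $[F]-\bar f_*[F']$ is a combination of sheaves supported over $Z\setminus U$, for which the theorem holds by induction.
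\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Taking $F=\cO_\fC$ shows that $\Lambda_M$ is a polynomial, and that
\begin{equation}\label{coeff}
\text{the coefficient of $t^p$ in $\Lambda_M$ is }\ \D_M\big[(R\pi_*\omega_\fC)_{-p}\big].
\end{equation}
Choose an affine \'etale neighbourhood $U$ of a closed point $x$, and embed it in a smooth scheme $A$ of any dimension $d$. Let $C=\Spec G$ be the normal cone, and let $a(G_x)$ be the top weight of $R\Gamma_+(G_x)$. By \eqref{local} and \eqref{chart}, the lowest weight in the cohomology of $\omega_\fC|_C$, localised at $x$, is $-d-a(G_x)$. Apply the last claim of Lemma \ref{chi} to the cohomology sheaves of $\omega_\fC$ near $x$. It shows that this is also the lowest weight in the stalk of $R\pi_*\omega_\fC$ at $x$.

Hence $d+a(G_x)$ is independent of all choices, and equals $\dim T_xM+a_x$. It is bounded as $x$ varies, because finitely many charts cover $M$. We conclude that $(R\pi_*\omega_\fC)_{-p}$ is zero for $p>\delta(M)$ and nonzero for $p=\delta(M)$. By \eqref{coeff}, $\deg\Lambda_M\le\delta(M)$.

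Now suppose the cones $C$ are Cohen--Macaulay. They have pure dimension $d$, so $\omega_\fC$ is a sheaf by \eqref{chart}. By \eqref{local}, $-a(G_x)$ is the initial degree of the canonical module, so $a(G_x)$ is the usual $a$-invariant of $G_x$. Take $d=\dim T_xM$. At a smooth point $I_x=0$, so $a_x=0$. At any other point $I_x\ne0$. If a nonzero proper ideal in a regular local ring has Cohen--Macaulay associated graded ring, then its Rees algebra is Cohen--Macaulay \cite[Theorem (5)]{Li}, and so the $a$-invariant is negative by the Trung--Ikeda criterion \cite[Theorem (4.4)]{Li}. Thus $a_x<0$.

By Lemma \ref{chi} the lowest weight piece $(R\pi_*\omega_\fC)_{-\delta(M)}$ is now a nonzero coherent \emph{sheaf}. If $M$ is projective, its Hilbert polynomial is nonzero, so its class in $K_0(M)$ is nonzero. Since $\D_M$ is an involution, \eqref{coeff} gives $\deg\Lambda_M=\delta(M)$.
\end{proof}

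For a regular embedding of codimension $c$, the ring $G_x$ is a polynomial ring in $c$ variables, so $a(G_x)=-c$. This is why $\delta(M)=\dim M$ for local complete intersections.

The leading coefficient of $\Lambda\udot(t\,\Omega_A|_M)$ is invertible, so \eqref{compact} also gives an exact formula in the embedded case.

\begin{cor}\label{exact}
Let $M$ be a quasi-projective closed subscheme of a smooth variety $A$, and put $G=\bigoplus I^n/I^{n+1}$. Then
$$
\deg\Lambda_M\ =\ \dim A+\max\big\{n\ :\ [R\Gamma_+(G)_n]\ne0\text{ in }K_0(M)\big\}.
$$
\end{cor}

We will compute these complexes from the Rees algebra $\cR=\bigoplus I^n$. We have $0\to\cR_+(1)\to\cR\to G\to0$, and $\cR/\cR_+$ has weight zero. So for $n\ge0$ there are exact triangles
\begin{equation}\label{rees}
R\Gamma_+(\cR)_{n+1}\To R\Gamma_+(\cR)_n\To R\Gamma_+(G)_n.
\end{equation}

\begin{rmk}
Theorem \ref{A} does not extend to Deligne--Mumford stacks. Let $M=\big[\Spec\big(\C[x]/x^2\big)\big/\mu_3\big]$, where $x$ has nontrivial character $\sigma$. Then $K_0(M)=\Z[\sigma]/(\sigma^3-1)$ and \eqref{def} is $(1+\sigma)(1-t\sigma)/(1-t\sigma^2)$. For every $n\ge1$ its $n$th coefficient is $\sigma^{2n-1}(\sigma^2-1)\ne0$.
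\end{rmk}

\section{Determinantal examples}\label{examples}
From now on we work over $\C$. Our first examples are ideals with an almost linear presentation. In the homogeneous case their Rees algebras were studied by Boswell and Mukundan \cite{BM}. The description below of the torsion in the symmetric algebra is a form of Jouanolou's duality; see \cite{KPU}.

\begin{proof}[Proof of Theorem \ref{B}(1)]
Give $A=\PP^e$ coordinates $w,x_1,\dots,x_e$, and let $o$ be the point $x=0$. Consider the $(e+1)\times e$ matrix
$$
\phi\ =\ \big(\phi_1,\ \dots,\ \phi_{e-1},\ w\phi'+\phi''\big),
$$
where $\phi_i,\phi',\phi''$ are columns of general forms in $x$ of degrees $1,m,m+1$ respectively. Let $M$ be defined by its maximal minors.\smallskip

\noindent\emph{The geometry of $M$.} At a point other than $o$, matrices of this shape take all possible values. So by Bertini's theorem the locus in $A\setminus o$ where $\phi$ has rank $e-j$ has codimension $j(j+1)$ or is empty, and $M\setminus o$ is smooth where $j=1$. Thus $M$ has codimension two. By the Hilbert--Burch theorem it is arithmetically Cohen--Macaulay, and $\phi$ presents its ideal. It follows that $M$ is connected and reduced for $e\ge3$, and normal (so integral) for $e\ge4$.

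Suppose $e=3$. On $\PP^2$ the columns $\phi_1,\phi_2$ are everywhere independent. The square matrix $(\phi_1,\phi_2,\phi',\phi'')$ has rank $\ge3$ everywhere, and its determinant defines a smooth, hence irreducible, curve. Projection from $o$ maps $M\setminus o$ to this curve. It is injective, since two values of $w$ over one point would put both $\phi'$ and $\phi''$ in the span of $\phi_1,\phi_2$. As $M$ has pure dimension one, it is irreducible.\smallskip

\noindent\emph{The symmetric algebra.} Locally on $A$ we have
$$
\cS:=\Sym I=\cO_A[y_0,\dots,y_e]\big/(g_1,\dots,g_e),\qquad (g_1,\dots,g_e)=y\cdot\phi.
$$
The parts of $\Spec\cS$ over $A\setminus M$ and over $o$ have dimension $e+1$. The part over the rank $e-j$ locus in $M\setminus o$ has dimension at most $e+1-j^2$. So the $g_i$ form a regular sequence, and $\cS$ is Cohen--Macaulay and torsion free away from $o$. Therefore
$$
0\To\cA\To\cS\To\cR\To0,\qquad\text{where }\cA=H^0_o(\cS).
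$$
The Koszul resolution of $\cS$ is built from the modules $\cO_A[y](-i)$ with $i\le e$. Their local cohomology $R\Gamma_+$ has weights $\le i-e-1<0$. Hence
\begin{equation}\label{RA}
R\Gamma_+(\cR)_n\ \cong\ R\Gamma_+(\cA)_n[1]\quad\text{for }n\ge0.
\end{equation}

\noindent\emph{The torsion.} Set $w=1$. We have $R\Gamma_o(\cO_A)=\C[\xi_1,\dots,\xi_e][-e]$, with $x_i$ acting as $\partial/\partial\xi_i$. Applying $R\Gamma_o$ to the Koszul resolution gives
$$
\cA\ \cong\ \big\{p\in\C[y,\xi]\ :\ g_1p=\dots=g_ep=0\big\}(-e),
$$
graded by degree in $y$. For $l<e$ write $g_l=\sum_iB_{li}(y)x_i$. Then $B$ is a general $(e-1)\times e$ matrix of linear forms. Its signed maximal minors $\beta_1,\dots,\beta_e$ have degree $e-1$ and no common factor, and the vector $\beta$ spans $\ker B$ over $\C(y)$.

Over $\C(y)$, the polynomials killed by $g_1,\dots,g_{e-1}$ are therefore the polynomials in $\lambda:=\sum\beta_i\xi_i$. By Gauss's lemma, those lying in $\C[y,\xi]$ form $\bigoplus_{j\ge0}\C[y]\lambda^j$. On this module $x_i$ acts as $\beta_i\partial_\lambda$, so $g_e$ acts as
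$$
\big(y\cdot\phi'(\beta)\big)\,\partial_\lambda^m+\big(y\cdot\phi''(\beta)\big)\,\partial_\lambda^{m+1}.
$$
The first coefficient is nonzero because $\phi'$ is general. So the kernel consists of the polynomials of degree $<m$ in $\lambda$. As a graded $\C[y]$-module, then,
\begin{equation}\label{free}
\cA\ \cong\ \bigoplus_{j=0}^{m-1}\C[y]\big(\!-e-(e-1)j\big).
\end{equation}
The top weight of $R\Gamma_+(\cA)$ is thus $a:=(e-1)(m-1)-1\ge0$. In that weight its cohomology is one dimensional and lies in degree $e+1$. By \eqref{RA} and \eqref{rees}, $R\Gamma_+(G)_n=0$ for $n>a$ and $R\Gamma_+(G)_a\cong\cO_o[-e]$. Since $M$ is projective, $[\cO_o]\ne0$. So Corollary \ref{exact} gives $\deg\Lambda_M=\delta(M)=e+a=(e-1)m$.
\end{proof}

\begin{rmk}
By \eqref{free}, $\cA$ is Cohen--Macaulay of dimension $e+1$, as is $\cS$. So at closed points $\cR$ and $\cR_+$ have depth $\ge e$, and the $e$-dimensional cone $C_MA$ has depth $\ge e-1$. Thus the bound $\deg\Lambda_M\le\max\dim T_xM$ can fail by an arbitrary amount as soon as the depth of the cone drops by one.
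\end{rmk}

\begin{proof}[Proof of Theorem \ref{B}(2)]
Fix $s\ge5$, and put $e=s^2-1$ and $R=\C[x_1,\dots,x_e]$. Let $\psi$ be an $s\times s$ matrix of general quadrics. Its $e+1$ minors of size $s-1$ have degree $k=2s-2$. They generate an ideal $I\subset R$, which defines $X\subset\PP^{e-1}$. For $N\ge e$ let $M\subset\PP^N$ be the cone given by the same equations. We show that $M$ is Gorenstein and terminal, and that
\begin{equation}\label{excess}
\deg\Lambda_M\ \ge\ N+\frac{2^{s^2-2}}{s-1}-s^2\qquad\text{for }N\gg0.
\end{equation}

\noindent\emph{The singularities.} The locus where $\psi$ has corank $j$ has codimension $j^2$ or is empty, and $X$ is smooth where $j=2$. Since $I$ has codimension four, $R/I$ is resolved by the Gulliksen--Neg\aa rd complex \cite{GN}, which has length four and last term $R(-4s)$. So $R/I$ is a normal Gorenstein domain and $K_X=\cO_X(4s-e)$.

The pairs consisting of a point $x$ and a $2$-plane in $\ker\psi(x)$ form a subscheme $\widetilde X\subset\PP^{e-1}\times\mathrm{Gr}(2,s)$. It is the zero locus of a general section of a globally generated bundle, so it is smooth. The map $\widetilde X\to X$ is an isomorphism where $j=2$. The part of $\widetilde X$ over corank $j\ge3$ has codimension $j(j-2)\ge3$. So $X$ is Gorenstein with a small resolution, and is therefore terminal.

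The blow up of $\Spec R/I$ at its vertex is a line bundle over $X$, so it is terminal. Its exceptional divisor has discrepancy $e-4s-1>0$. Hence $\Spec R/I$ is terminal. The affine cone over $M$ is the product of $\Spec R/I$ with an affine space, so $M$ is Gorenstein and terminal too.\smallskip

\noindent\emph{The algebra of minors.} The map $\psi\colon\PP^{e-1}\to\PP^e$ is a general projection of the quadratic Veronese embedding. So it is birational onto a hypersurface $H$ of degree $2^{e-1}$, which is not $\{\det=0\}$. Taking adjugates is an involution of $\PP^e\setminus\{\det=0\}$, given by forms of degree $s-1$. It carries $H$ birationally to a hypersurface $H'$, of degree $h$ say. The pullback of the equation of $H'$ vanishes on $H$, so $(s-1)h\ge2^{e-1}$. The subalgebra of $R$ generated by the minors is the homogeneous coordinate ring of $H'$.\smallskip

\noindent\emph{The degree.} Let $G=\bigoplus I^n/I^{n+1}$. Each $H^i_{G_+}(G)_n$ is a finitely generated graded $R$-module. Write the alternating sum over $i$ of their Hilbert series as $c_n(u)/(1-u)^e$, with $c_n\in\Z[u^{\pm1}]$.

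Let $y_0,\dots,y_e$ act on $G$ through the minors, which generate $G_+$. Then $G$ is the direct sum over $j\ge0$ of the $\C[y]$-modules $\bigoplus_n(I^n/I^{n+1})_{kn+j}$, and its local cohomology splits accordingly. The summand $j=0$ is the coordinate ring of $H'$. Its local cohomology lies in a single cohomological degree and is nonzero in weight $h-e-1$. Looking at the coefficient of $u^{kn}$ in the Hilbert series, we see that $c_n\ne0$ for $n=h-e-1$.

The complex of Corollary \ref{exact} for $M\subset\PP^N$ is obtained from $R\Gamma_+(G)_n$ by adjoining variables and sheafifying. So its class pushes forward to
$$
c_n(u)\ \in\ K_0(\PP^N)=\Z[u^{\pm1}]\big/(1-u)^{N+1},\qquad u=[\cO(-1)].
$$
For $n=h-e-1$ and $N\gg0$ this is nonzero, which proves \eqref{excess}.
\end{proof}

\section{Doubly exponential growth}\label{growth}
We first show that the Hilbert function of any standard graded algebra can be encoded in the Fulton class of a fat point. The device of placing an arbitrary ideal in the linear part of a subalgebra is modelled on the Rees-like algebras of McCullough and Peeva \cite{MP}.

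For a standard graded algebra $B\ne0$, let $p(B)$ be the degree of its Hilbert series $H_B$ as a rational function. It is the largest integer at which the Hilbert function and the Hilbert polynomial differ.

\begin{prop}\label{encode}
Let $k\ge2$, and let $J\subsetneq S=\C[x_1,\dots,x_m]$ be generated by forms of degree $\le k$. There is an ideal $I\subset R=\C[x_1,\dots,x_m,z_1,\dots,z_m]$, generated by forms of degree $k$, such that for all $n\ge1$,
$$
\dim R/I^n\ =\ \binom{kn+2m-1}{2m}+\epsilon(n)\dim(S/J)_{kn}.
$$
Here $\epsilon(n)=n$ if $k=2$, and $\epsilon(n)=1$ if $k\ge3$. If $p=p(S/J)$ is a positive multiple of $k$, then $M=\Spec R/I$ has $\deg\Lambda_M=2m+p/k$.
\end{prop}

\begin{proof}
Write $R_{i,j}$ for the forms of degree $i$ in $x$ and $j$ in $z$. Let $\sigma\colon R\to S$ set $z=x$. We take $I$ to be generated by
$$
W\ :=\ U\oplus\bigoplus_{j\ne1}R_{k-j,j},\qquad\text{where }U:=R_{k-1,1}\cap\sigma^{-1}(J).
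$$
Two monomials of the same bidegree with the same image under $\sigma$ differ by a sequence of exchanges $x_az_b\leftrightarrow x_bz_a$. So the kernel of $\sigma|_{R_{i,j}}$ is spanned by multiples of the forms $x_az_b-x_bz_a$. The space $U$ contains all such multiples of bidegree $(k-1,1)$, and $\sigma(U)=J_k$. It follows that
\begin{equation}\label{quot}
R_{i,j}\big/\,U\!\cdot\!R_{i-k+1,j-1}\ \cong\ (S/J)_{i+j}\qquad\text{for }i\ge k-1,\ j\ge1.
\end{equation}

The ideal $I^n$ is generated by $W^n\subset R_{kn}$. Suppose $k\ge3$. Every integer in $[0,kn]$ except $1$ is a sum of $n$ elements of $\{0,2,3,\dots,k\}$. So $W^n$ contains $R_{kn-j,j}$ for $j\ne1$, and its remaining component is $U\cdot R_{k(n-1),0}$. Suppose $k=2$. Then $W^n$ contains $R_{2n-j,j}$ for even $j$. For each of the $n$ odd values of $j$ its component is $U\cdot R_{2n-j-1,j-1}$. In both cases \eqref{quot} shows that $W^n$ has codimension $\epsilon(n)\dim(S/J)_{kn}$ in $R_{kn}$.

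From any monomial of degree $kn+1$ we can remove one variable so that the $z$-degree of what remains is different from $1$ (if $k\ge3$) or even (if $k=2$). So $I^n$ contains all forms of degree $>kn$. Counting the monomials of degree $<kn$ gives the formula.

Finally, length identifies $K_0(M)$ with $\Z$, and
$$
\Lambda_M\ =\ (1-t)^{2m+1}\sum_{n\ge1}\dim(R/I^n)\,t^{n-1}.
$$
The function $\dim R/I^n$ agrees with a polynomial for $n>p/k$ but not at $n=p/k$. So the sum is a rational function of degree $p/k-1$.
\end{proof}

The known doubly exponential examples have large Castelnuovo--Mumford regularity. A standard argument converts this into large $p$.

\begin{lem}\label{reg}
Every standard graded $\C$-algebra $B\ne0$ has a quotient $B'$ by linear forms with $p(B')\ge\reg B$.
\end{lem}

\begin{proof}
Let $l_1,\dots,l_m$ be a general basis of the linear forms. Set $B^i=B/(l_1,\dots,l_i)$ and $p=\max_{0\le i\le m}p(B^i)$. Since $B^m=\C$, we have $p\ge0=\reg B^m$. The kernel $K^i$ of $l_{i+1}$ on $B^i$ has finite length, and
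$$
t\,H_{K^i}(t)\ =\ H_{B^{i+1}}(t)-(1-t)H_{B^i}(t).
$$
So $K^i$ vanishes in degrees $>p$. Now $\reg B^i=\max(\reg K^i,\reg B^{i+1})$ by \cite[Proposition 20.20]{Ei}, and descending induction gives $\reg B\le p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
\emph{The lower bound.} We use the following form of the examples of Mayr and Meyer \cite{MM}. There is an absolute constant $\gamma$ such that for all $r\ge1$ and $k\ge2$ some homogeneous ideal $J\subset S$, in $m\le\gamma r$ variables, is generated in degrees $\le k$ and has a minimal first syzygy of degree at least $\max(2,k-2)^{2^{r-1}}$. This is due to Bayer and Stillman \cite{BS} for $k\ge4$, and to Koh \cite{Ko} for quadrics. Since $\max(2,k-2)\ge\sqrt k$, we have
$$
\reg S/J\ \ge\ k^{2^{r-2}}-2.
$$
Take $r\ge3$. By Lemma \ref{reg}, after adding linear forms to $J$ we may assume that $p(S/J)\ge k^{2^{r-2}}-2>0$. Now adjoin a variable $x_{m+1}$ and a relation $x_{m+1}^j$ with $1\le j\le k$. This raises $p$ by $j-1$, so we can make it a multiple of $k$. Proposition \ref{encode} then gives a fat point $M\subset\mathbb A^{2m+2}$ with
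$$
\deg\Lambda_M\ \ge\ 2m+2+\frac{k^{2^{r-2}}-2}k\ \ge\ k^{2^{r-2}-1}.
$$
Its equations are forms of degree $k$ with no common zero at infinity. Together with linear forms they cut out $M$ in $\PP^N$ for any $N\ge2\gamma r+2$. Taking $r=\lfloor(N-2)/2\gamma\rfloor$ proves the bound for any $c<1/2\gamma$.\smallskip

\noindent\emph{The upper bound.} We may assume that $M\ne\PP^N$ is defined by nonzero forms $f_1,\dots,f_\mu\in\C[x_0,\dots,x_N]$ of degree exactly $k$. The Rees algebra $\cR=\C[x,y_1,\dots,y_\mu]/\mathfrak P$ of the ideal they generate is a bigraded domain of dimension $N+2$. Give it the total grading, in which every variable has degree one. Its $\Proj$ is then the closure of the image of the generically finite map
$$
\PP^{N+1}\dashrightarrow\PP^{N+\mu},\qquad(x:v)\ \longmapsto\ \big(v^{k-1}x:f(x)\big).
$$
By B\'ezout's theorem it has degree $D\le k^{N+1}$.

Hoa \cite[Theorem 0.2]{Ho} proves that a standard graded domain of dimension $\nu\ge2$ and degree $D$ has regularity at most $\big(D(D+1)/2\big)^{2^{\nu-2}}$. Hence
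$$
\reg\cR\ \le\ \rho\ :=\ k^{(N+1)2^{N+1}}.
$$
So the $i$th term $F_i$ of the minimal bigraded free resolution of $\cR$ is generated in $y$-degrees $\le\rho+i$. The module $H^j_{(y)}(\cR)$ is a subquotient of $H^\mu_{(y)}(F_{\mu-j})$, which vanishes in $y$-degrees $>\rho-j$. Thus $R\Gamma_+(\cR)_n=0$ for $n>\rho$. Sheafifying on $\PP^N$ and using \eqref{rees}, we get $R\Gamma_+(G)_n=0$ for $n>\rho$. By Corollary \ref{exact}, $\deg\Lambda_M\le N+\rho$.
\end{proof}

\end{document}
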